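# A short proof of the first two support transitions of the amplitude-constrained Gaussian channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Xu and Xu determined when the binary, ternary and four-point inputs achieve the capacity of the amplitude-constrained Gaussian channel. Their proof checks about 1.7 million cells in interval arithmetic. We prove a slightly stronger theorem from Rolle's theorem and the values of fourteen one-dimensional integrals. The main step compares the optimal inputs for two nearby amplitudes after aligning their left endpoints.

## 1. Introduction

Let $Y=X+Z$, where $|X|\le A$ and $Z$ is an independent standard normal variable with density $\varphi$. For an input $P$ put $i(x;P)=D(\mathcal N(x,1)\,\|\,\varphi*P)$ and $I(P)=\int i\,dP$.

We use Smith's theorem [2]: *the optimal (capacity-achieving) input is unique, symmetric and finitely supported, and $P$ is optimal if and only if $i(x;P)\le I(P)$ on $[-A,A]$, with equality on the support of $P$.*

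Let $B_A=\frac12(\delta_{-A}+\delta_A)$ and $P_\lambda=\lambda\delta_0+(1-\lambda)B_A$. Let $\lambda^*(A)$ be the weight for which $i(0;P_\lambda)=i(A;P_\lambda)$. Put $g(A)=\frac12 i''(0;P_{\lambda^*(A)})$, the slope of $i$ at the origin as a function of $x^2$.

**Theorem A.** *There are numbers*
$$A_1\in[1.6659256408,\ 1.6659256470],\qquad A_2\in[2.907464071850,\ 2.907464071854]$$
*with the following properties.*

1. *$B_A$ is optimal if and only if $A\le A_1$.*
2. *For $A>A_1$ the weight $\lambda^*(A)\in(0,1)$ exists and is unique. For $A\in(A_1,A_2]$ the optimal input is $P_{\lambda^*(A)}$.*
3. *For $A>A_2$ no input with at most three atoms is optimal.*
4. *We have $g<0$ on $(A_1,A_2)$, $g(A_2)=0$, and $g>0$ on $(A_2,\infty)$. On $[2.9074,2.9075]$ we have $0.167\le g'\le0.171$.*
5. *For $A\in(A_2,4]$ the optimal input has exactly four atoms $\pm r,\pm A$, with $0<r<A$.*

This contains every assertion of the main theorem of Liu, Xu and Xu [1, Theorem 1]. Their intervals for $A_2$ and $g'$ are wider, their parts 3 and 5 stop at $3.98$, and they prove $g>0$ up to $3.2$.

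**Previous work.**

- Sharma and Shamai [3] found the necessary conditions at the origin. Dytso, Al, Poor and Shamai [4] characterized the binary threshold.
- Dytso, Yagli, Poor and Shamai [5] bounded the support size by counting zeros. Barletta and Dytso [6] showed that the support size changes only at the origin. Lemma 2 and Section 3.1 below follow their ideas.
- The proof in [1] uses over 5,000 amplitude cells, 1.7 million radial cells, parametric Krawczyk tests, and separate arguments near each threshold. It took 131 CPU hours.
- The recent preprint [7] proves that the support size is monotone in $A$. The preprint [8] treats Sibson information and also reduces optimality to one sign at the origin.

Thus the monotonicity in Theorem B below is not a new statement. I have seen only excerpts of [7, 8] and cannot compare their proofs with mine in detail. No result of [1] or [3]–[8] is used.

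**What is new.** The contribution is the proof. One inequality, (4), and one count of zeros give the direction of every transition. This needs no construction of solution branches, no Hessians and no numerical work. Evaluations at six parameter points then locate the thresholds. These evaluations are the only computation in the paper, and each uses fewer than 100 quadrature nodes, up to symmetry.

## 2. Counting zeros

For a positive measure $m$ with finitely many atoms, at least two, put
$$f=\varphi*m,\qquad U=\varphi*\ln f .$$
If $m$ is a multiple of an input $P$, then $U=\text{const}-i(\cdot\,;P)$. Rescaling $m$ adds a constant to $U$. We therefore scale the optimal input to a measure $m_A$ such that
$$U_A\ge0\ \text{ on }[-A,A],\qquad U_A=0\ \text{ on }\operatorname{supp}m_A. \tag{1}$$
Conversely, (1) implies optimality.

Let $\hat x(y)$ and $\hat v(y)$ be the conditional mean and variance of $X$ given $Y=y$. Differentiation gives
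$$U'(x)=\mathbb E\,\hat x(x+Z)-x,\qquad U''(x)=\mathbb E\,\hat v(x+Z)-1. \tag{2}$$
Hence $U'<0$ from the largest atom onward. So $\pm A$ are atoms of $m_A$ and simple zeros of $U_A$, and $U_A<0$ outside $[-A,A]$.

Write $N(u)$ for the number of real zeros of $u$, counted with multiplicity. The next lemma is Laguerre's proof of the rule of signs, applied twice (see [9]).

**Lemma 1.** *Let $\sigma\ne0$ be a finite combination of point masses and their derivatives, supported in the convex hull of $\operatorname{supp}m$. Put*
$$u=\varphi*\frac{\varphi*\sigma}{f}. \tag{3}$$
*If $q\neq0$ is a polynomial with only real roots and $q\sigma\ge0$, then $N(u)\le\deg q$.*

*Proof.* Put $L(y)=(\varphi*\sigma)(y)/\varphi(y)=\langle\sigma,e^{xy-x^2/2}\rangle$. Then $q(d/dy)L=\langle q\sigma,e^{xy-x^2/2}\rangle$ is either everywhere positive or identically zero.

By Rolle's theorem, each factor $d/dy-t=e^{ty}(d/dy)e^{-ty}$ lowers the number of zeros by at most one. A nonzero function annihilated by such a factor has no zeros. Hence $N(\varphi*\sigma)\le\deg q$.

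The function $\tau=(\varphi*\sigma)/f$ has polynomial growth. Repeat the argument with $\tau$ in place of $\sigma$, using a polynomial with the same zeros and signs as $\tau$. ∎

Call a symmetric $m$ with extreme atoms $\pm A$ *stationary* if $U=0$ at all atoms and $U'=0$ at the interior atoms. In that case
$$U(x)=(A^2-x^2)\,T(x)\prod_{a\text{ an interior atom}}(x-a)^2$$
with $T$ even and analytic. The sign of $T(0)$ is that of $U''(0)$ if $0$ is an atom, and that of $U(0)$ otherwise.

**Lemma 2.** *A stationary $m$ is optimal if and only if $T(0)\ge0$. In that case $T>0$ away from $0$, and $T$ has at most a double zero at $0$.*

*Proof.* Let $m$ have $K$ atoms. Apply Lemma 1 to the derivative $\sigma=\partial m$, for which $u=U'$. Take $q=\pm(x-A)^{-1}\prod_a(x-a)^2$, with the product over all atoms. Then $q\sigma$ is a multiple of $\delta_A$, so $N(U')\le2K-1$. Hence $N(U)\le2K$ and $N(T)\le2$.

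The function $T$ is even and positive for large $x$. If $T(0)=0$, this uses both zeros. If $T(0)>0$, the number of positive zeros is even and at most one, so there are none. In both cases (1) holds. If $T(0)<0$, then (1) fails near $0$. ∎

Call $A$ *critical* if $T(0)=0$ for $m_A$. Let $K(A)$ be the number of atoms of $m_A$.

## 3. The support only grows

**Theorem B.** *We have $K(A)=2$ for $A<1$. Near a noncritical amplitude, $K$ is constant. Near a critical amplitude $A_*$, it equals $K(A_*)$ for $A\le A_*$ and $K(A_*)+1$ for $A>A_*$.*

The idea is to show that, as $A$ grows, every positive atom moves away from the left endpoint $-A$.

### 3.1 Local coordinates

The measure $m_A$ is weakly continuous in $A$. Indeed, $I$ is weakly continuous on uniformly bounded inputs. Comparison with dilates shows that any limit of optimal inputs is optimal, and uniqueness then gives continuity. It follows that $U_A$ and its derivatives are continuous in $A$, locally uniformly in $x$.

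Fix $A_*$. By Lemma 2, the nonzero interior zeros of $U_{A_*}$ are atoms and are exactly double. The order $d$ of $U_{A_*}$ at the origin is $0$, $2$ or $4$. If $d=4$, the origin is an atom.

By Rolle's theorem, a zero of order $k$ yields at most $k$ zeros under perturbation. Interior zeros of $U_A$ have even order. Hence, for $A$ near $A_*$,
$$m_A=\frac{w_0}{2}\big(\delta_{\sqrt\rho}+\delta_{-\sqrt\rho}\big)+\sum_{j=1}^n w_j(\delta_{x_j}+\delta_{-x_j}),\qquad 0<x_1<\dots<x_n=A .$$
The vector $z=(\rho,w_0,\dots,w_n,x_1,\dots,x_n)$ is continuous in $A$, with $\rho(A_*)=0$ and $w_1,\dots,w_n>0$. If $d=0$, then $w_0\equiv0$. If $d\le2$, then $\rho\equiv0$.

Put
$$\gamma_j=A+x_j\qquad(1\le j\le n).$$
If $A_*$ is critical, we add one more function $\gamma_0=\theta-\eta$ to this list. There are two cases.

- **Birth** ($d=2$ and $w_0(A_*)=0$). Put $\theta=w_0$ and $\eta=U_A(0)$.
- **Split** ($d=4$). Write $U_A(x)=\Psi_A(x^2)$, and put $\theta=\rho$ and $\eta=\Psi_A'(\rho)$.

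In both cases $\theta$ and $\eta$ vanish at $A_*$, and (1) gives $\theta\ge0$, $\eta\ge0$ and $\theta\eta=0$.

### 3.2 Tangents

Take a sequence of pairs $A^-<A^+$, both tending to $A_*$. Write $\Delta$ for the increment from $A^-$ to $A^+$, and put $\varepsilon=|\Delta z|>0$. Along a subsequence, $\Delta z/\varepsilon$ converges to some $\dot z\ne0$. We call $\dot z$ a *tangent*. A dot will denote the derivative at $z(A_*)$ in the direction $\dot z$.

The measure $m$ (as a distribution), the function $U$ and its $x$-derivatives are $C^1$ in $z$, including at $\rho=0$ and $w_0=0$. This holds because $\phi(\sqrt\rho)+\phi(-\sqrt\rho)$ is $C^1$ in $\rho\ge0$ for smooth $\phi$, and $\partial_zf/f$ has locally uniform polynomial growth. So their increments divided by $\varepsilon$ converge to the dotted quantities. At a critical amplitude $\Delta\theta\,\Delta\eta\le0$, and therefore $\dot\theta\dot\eta\le0$.

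Translate $m_{A^+}$ and $U_{A^+}$ to the right by $\Delta A$, and call the results $m^+$ and $U^+$. Let $m^-=m_{A^-}$ and $U^-=U_{A^-}$. The two input intervals now have the same left endpoint. By (1),
$$(U^+-U^-)(m^+-m^-)=-U^+m^--U^-m^+ .$$
This measure is nonpositive up to $A^-$. Beyond $A^-$ it is nonnegative, because there $m^-=0$ and $U^-<0$. Multiply by $(x-A^-)/\varepsilon^2$ and pass to the limit:
$$\boxed{(x-A_*)\,u\,\sigma\ge0},\qquad\text{where }\ \sigma=\dot m-\dot A\,\partial m,\quad u=\dot U-\dot A\,U'. \tag{4}$$
Here $u$ and $\sigma$ are related by (3).

Differentiating $U_A(A)=0$ gives $u(A_*)=-2\dot A\,U'(A_*)$. Suppose $\dot A=0$. Then $\sigma=\dot m\neq0$, and $u\sigma$ vanishes near $A_*$. So $u\sigma\le0$ by (4), contradicting
$$\langle\sigma,u\rangle=\int(\varphi*\sigma)^2/f>0 .$$
Thus $\dot A>0$, and we rescale the tangent so that $\dot A=1$. Then $\dot\gamma_n=2$ and $u(x_n)>0$.

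For $1\le j<n$, differentiating $U(x_j)=U'(x_j)=0$ gives
$$u(\pm x_j)=0,\qquad u'(x_j)=-\dot\gamma_jU''(x_j),\qquad u'(-x_j)=-(2-\dot\gamma_j)U''(x_j), \tag{5}$$
where $U''(x_j)>0$. Near $x_j$ we have $\sigma=\dot w_j\delta_{x_j}-w_j\dot\gamma_j\delta'_{x_j}$. Consequently, for $1\le j\le n$,
$$\dot\gamma_j>0\ \Longrightarrow\ u>0\text{ just to the left of }x_j. \tag{6}$$

**Lemma 3 (two zeros cannot be removed).** *There are no $s\le t<A_*$ such that $v=u/((x-s)(x-t))$ is smooth and $v\sigma\le0$ near $[s,t]$.*

*Proof.* Suppose such $s,t$ exist. Since $(x-s)(x-t)>0$ outside $[s,t]$, (4) gives $(x-A_*)v\sigma\ge0$ everywhere.

By Lemma 1, applied with a polynomial that annihilates $\sigma$, the number $N(u)$ is finite. So $v$ is a positive smooth function times a real-rooted polynomial $p$ of degree $N(u)-2$. Lemma 1 with $q=(x-A_*)p$ now gives $N(u)\le N(u)-1$. ∎

Call a zero $s<A_*$ of $u$ *spare* if $\frac{u}{x-s}\,\sigma$ vanishes near $s$. Any such zero outside $\operatorname{supp}\sigma$ is spare. By (5), $x_j$ is spare when $\dot\gamma_j=0$. By Lemma 3, **$\sigma$ cannot vanish on the open interval between two spare zeros.**

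**Lemma 4.** *Suppose a tangent has $\dot\gamma_1,\dots,\dot\gamma_n\ge0$.*

*(a) If $A_*$ is critical and $\dot\eta=0$, then $\dot\theta>0$ at a birth and $\dot\theta\ne0$ at a split.*

*(b) The minimum of all the $\dot\gamma_j$, including $\dot\gamma_0$ if $A_*$ is critical, is not zero.*

*Proof.* Recall that $\dot U$ is even. If $d=2$, then
$$u=\dot U(0)-U''(0)\,x+O(x^2),\qquad U''(0)>0. \tag{7}$$
If $d=4$, put $\kappa=\Psi''(0)>0$. Differentiating $\Psi_A(\rho)=0$ and $\Psi_A'(\rho)=\eta$ gives
$$u=(\dot\eta-\kappa\dot\theta)\,x^2-2\kappa x^3+O(x^4). \tag{8}$$

(a) At a birth, (7) gives $u(0)=0$ and $u'(0)<0$. There is a spare zero $t\in(0,x_1]$: use (6) if $\dot\gamma_1>0$, and take $t=x_1$ otherwise. With $s=0$ we have $v(0)=-u'(0)/t>0$, while $\sigma=\dot\theta\,\delta_0$ near $0$. Lemma 3 forces $\dot\theta>0$.

At a split, suppose $\dot\theta=0$ and take $s=t=0$. Near $0$ we have $v=-2\kappa x+O(x^2)$ and $\sigma=\dot w_0\delta_0-w_0\delta_0'$. Thus $v\sigma=-2\kappa w_0\delta_0\le0$ there, contradicting Lemma 3.

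(b) Suppose the minimum is zero. If $A_*$ is critical, then $\dot\theta\ge\dot\eta$ and $\dot\theta\dot\eta\le0$ give $\dot\theta\ge0\ge\dot\eta$. By (a) these are not both zero, so $\dot\gamma_0>0$. In every case, then, there is a least $j\ge1$ with $\dot\gamma_j=0$, and $j<n$.

Define
$$x_-=\begin{cases}x_{j-1}&\text{if }j>1,\\ 0&\text{if }j=1,\ d>0,\\ -x_1&\text{if }j=1,\ d=0.\end{cases}$$
By (5), (7) or (8), $u<0$ just to the right of $x_-$. (In (7), $\dot U(0)$ equals $\dot\eta\le0$ at a birth, and equals $0$ otherwise.)

The zero $x_j$ is spare, and $\sigma$ vanishes on $(x_-,x_j)$ and on $(x_j,x_{j+1})$. Therefore $u$ has no zero in either interval, and $\dot\gamma_{j+1}\neq0$. So $u$ is negative on the first interval and, by (6), positive on the second.

The multiple zero $x_j$ therefore has order at least three. Taking $s=t=x_j$ gives $v\sigma=0$ near $x_j$, contradicting Lemma 3. ∎

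### 3.3 Proof of Theorem B

Call $A_*$ *good* if all its functions $\gamma_j$ are strictly increasing near $A_*$.

Near a noncritical amplitude, $K$ is constant and all amplitudes are noncritical. Near a good critical amplitude, $\eta>0$ on the left and $\theta>0$ on the right. So $K$ behaves as claimed, and the other nearby amplitudes are noncritical. The only possible new positive atom is $\sqrt\rho=\sqrt{\gamma_0}$, which is increasing. Hence the set of good amplitudes is open, and it suffices to show that every amplitude is good.

For $A<1$, (2) gives $U_A''<0$. Then $K=2$, $d=0$ and $\gamma_1=2A$, so $A$ is good.

Suppose $A_*$ is the least amplitude that is not good. Then $\gamma_j(A)<\gamma_j(A_*)$ for $j\ge1$ and $A$ slightly below $A_*$.

If $A_*$ is critical, the same holds for $\gamma_0$. Otherwise $\eta(A^-)=0$ along a sequence $A^-\uparrow A_*$. The pairs $(A^-,A_*)$ then give a tangent with $\dot\gamma_1,\dots,\dot\gamma_n\ge0$, $\dot\eta=0$ and $\dot\theta\le0$. At a birth this contradicts Lemma 4(a). At a split, $A+\sqrt\rho$ increases on every interval below $A_*$ on which $\rho>0$. Hence $\rho(A^-)\le(A_*-A^-)^2$ and $\dot\theta=0$, again contradicting Lemma 4(a).

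Now consider the continuous function $\min_j\Delta\gamma_j$ on the connected set of pairs $A^-<A^+$ in a small interval around $A_*$. We have just shown that it is positive at some pair. It is nonpositive at another pair, because $A_*$ is not good. So it vanishes at some pair. Shrinking the interval gives a tangent with $\min_j\dot\gamma_j=0$, contradicting Lemma 4(b). ∎

## 4. Proof of Theorem A

Let $A_1,A_2,A_3$ be the first three critical amplitudes, with the value $\infty$ for any that does not exist. By Theorem B, $K$ equals $2$, $3$ and $4$ exactly on $(0,A_1]$, $(A_1,A_2]$ and $(A_2,A_3]$, respectively.

For a symmetric input on $\{\pm r,\pm A\}$ with $0\le r<A$, the function $U$ equals, up to a constant,
$$V(x)=\mathbb E\ln M(x+Z)-\frac{x^2}{2},\qquad M(y)=\cosh ry+b\cosh Ay .$$
Here $b=\frac{1-\mu}{\mu}e^{(r^2-A^2)/2}$, where $\mu$ is the inner mass. Put
$$F=V(A)-V(r),\qquad G=-\tfrac12V''(0),\qquad \beta=\ln b .$$
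For the binary input, take $M=\cosh Ay$ and put $H(A)=V(A)-V(0)$.

The function $\partial_\beta\ln M$ is even and strictly increasing in $|y|$, so its convolution with $\varphi$ has positive derivative for $x>0$. Thus
$$V'(x)\text{ is strictly increasing in }b\text{ for each }x>0. \tag{9}$$
The same follows for $F$, and for $V(r)-V(0)$ when $r>0$.

### 4.1 The qualitative statements

The binary input, suitably scaled, is always stationary, and $T(0)$ has the sign of $-H$. By Lemma 2 and Theorem B, $H(A)$ has the sign of $A-A_1$.

Let $r=0$ and $A>A_1$. As $b$ runs from $0$ to $\infty$, $F$ increases strictly from $-A^2/2$ to $H(A)>0$. So $\lambda^*(A)\in(0,1)$ exists and is unique. The input $P_{\lambda^*}$, suitably scaled, is stationary, and $T(0)$ has the sign of $-g$. Hence $g(A)$ has the sign of $A-A_2$.

It remains to locate $A_1$ and $A_2$, to bound $g'$, and to show that $A_3\ge4$.

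### 4.2 Fourteen numbers

Put $A^\circ=2.907464071852$ and $b^\circ=0.03820500058574$. Subscripts denote partial derivatives in the variables $(A,\beta)$. Section 5 gives the quadrature rule and its error bound.

| Row | Point | Values | Error at most |
|---|---|---|---|
| 1 | binary, $A=1.6659256408$ | $H=-3.4\cdot10^{-10}$ | $10^{-11}$ |
| 2 | binary, $A=1.6659256470$ | $H=41.4\cdot10^{-10}$ | $10^{-11}$ |
| 3 | $A=A^\circ,\ r=0,\ b=b^\circ$ | $F=0,\quad G=0$ | $2\cdot10^{-13}$ |
| 4 | the same point | $F_A=2.15884,\ F_\beta=0.66165,$ $G_A=-0.39383,\ G_\beta=-0.17247$ | $10^{-5}$ |
| 5 | $A=4,\ r=1.2187,\ b=0.0009972$ | $F=45\cdot10^{-6},\quad V'(r)=-6\cdot10^{-6}$ | $2\cdot10^{-6}$ |
| 6 | $A=4,\ r=1.2188,\ b=0.0009972$ | $F=-16\cdot10^{-6},\quad V'(r)=25\cdot10^{-6}$ | $2\cdot10^{-6}$ |
| 7 | $A=4,\ r=1.21875,\ b=0.000998$ | $F=621\cdot10^{-6},\quad V(r)-V(0)=-613\cdot10^{-6}$ | $2\cdot10^{-6}$ |

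Rows 1 and 2 give the interval for $A_1$.

### 4.3 The second threshold

Let $r=0$ and $\psi(\beta,s)=\ln(1+e^\beta\cosh s)$. Then
$$F=\mathbb E\,\psi(\beta,A^2+AZ)-\mathbb E\,\psi(\beta,AZ)-\tfrac12A^2,\qquad G=\tfrac12-\tfrac12\mathbb E\big[(Z^2-1)\psi(\beta,AZ)\big].$$
We work in the rectangle
$$|A-A^\circ|\le7\cdot10^{-5},\qquad|\beta-\ln b^\circ|\le3\cdot10^{-4},$$
whose $A$-range contains $[2.9074,2.9075]$.

We have $|\psi_s|\le1$. With $p=e^{-\psi}$, the second derivatives
$$\psi_{\beta\beta}=p(1-p),\qquad\psi_{\beta s}=p(1-p)\tanh s,\qquad\psi_{ss}=p(1-p)+b^2p^2$$
are at most $0.26$ in absolute value. The chain rule and Cauchy–Schwarz give
$$|F_{\beta\beta}|\le0.26,\qquad|F_{A\beta}|\le0.26\big(\sqrt{4A^2+1}+1\big)<2,\qquad|F_{AA}|\le0.26(4A^2+2)+3<13 .$$
They also bound each second derivative of $G$ by $0.13\sqrt6<0.32$. By row 4, throughout the rectangle,
$$F_A\in[2.157,2.161],\qquad F_\beta\in[0.6614,0.6619],$$
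$$-G_A\in[0.3936,0.3940],\qquad-G_\beta\in[0.1723,0.1727].$$

By row 3 and the inequality $0.6614\cdot3>2.161\cdot0.7$, $F$ is positive on the top edge and negative on the bottom edge. So the curve $F=0$, on which $G=g$, stays inside the rectangle. Along it,
$$g'=G_A-G_\beta F_A/F_\beta\in[0.167,0.171].$$
Since $|G_\beta/F_\beta|<0.3$, row 3 gives $|g(A^\circ)|\le2.6\cdot10^{-13}$. Thus $g$ has a zero within $2\cdot10^{-12}$ of $A^\circ$. By Section 4.1, this zero is $A_2$.

### 4.4 Four atoms at $A=4$

Let $A=4$ and $r\in J=[1.2187,1.2188]$. We have $0\le\partial_r\ln M\le|y|$, and $\mathbb E|x+Z|\le5$ for $|x|\le4$. Also $|V'(r)|\le6$ by (2). So $F$ and $V(r)-V(0)$ are $11$-Lipschitz in $r$. By row 7,
$$F>0>V(r)-V(0)\qquad\text{for all }r\in J,\text{ at }b=0.000998 .$$

At $b=0$ we have $F<0$, by (2). Hence, by (9), $F$ has a unique root $b(r)\in(0,0.000998)$. This root is continuous in $r$, and $V(0)>V(r)$ at $(r,b(r))$.

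Row 5 gives $b(1.2187)<0.0009972$, so by (9) $V'(r)<0$ at the left end of the curve $b=b(r)$. Likewise, row 6 gives $V'(r)>0$ at its right end. At some intermediate point, therefore, $F=V'(r)=0$ and $V(0)>V(r)$.

The corresponding four-point input is stationary with $T(0)>0$, so it is optimal by Lemma 2. Thus $K(4)=4$ and $A_3\ge4$. This proves Theorem A. ∎

## 5. Evaluating the table

Apart from elementary terms, the entries are integrals over $\mathbb R$ of $\ln M(y)$ against one of the kernels
$$\varphi(y-x)-\varphi(y-x'),\qquad(y-r)\varphi(y-r),\qquad\tfrac12(y^2-1)\varphi(y).$$
The exception is row 4. There, with $S=b\sinh(Ay)/M$,
$$F_A=\int\big[(y+A)\varphi(y-A)-y\varphi(y)\big]S\,dy-A,\qquad F_\beta=\int\frac{\varphi(y)-\varphi(y-A)}{M}\,dy,$$
$$G_A=-\frac12\int(y^3-y)\varphi(y)\,S\,dy,\qquad G_\beta=\frac12\int\frac{(y^2-1)\varphi(y)}{M}\,dy .$$

We use the standard bound for the trapezoidal rule [10, Theorem 5.1]. *Suppose $w$ is analytic in $|\operatorname{Im}y|<a$, tends to zero uniformly at infinity there, and satisfies $\int|w(\xi+it)|\,d\xi\le W$ for $|t|<a$. Then*
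$$\Big|\int w-h\sum_{k\in\mathbb Z}w(kh)\Big|\le\frac{2W}{e^{2\pi a/h}-1}.$$

Write $y=\xi+it$. In each of the strips chosen below,
$$M(\xi)/200\le|M(y)|\le M(\xi),\qquad|\arg M(y)|<\pi. \tag{10}$$
The upper bound is the triangle inequality. The other two are checked as follows.

- **Rows 1–2:** take $a=3/(2A)$ and $h=1/(4A)$. Use $\operatorname{Re}\cosh\zeta\ge\cos(3/2)\cosh(\operatorname{Re}\zeta)$, valid for $|\operatorname{Im}\zeta|\le3/2$.

- **Rows 3–4:** take $a=3/A$ and $h=1/(2A)$. Apply the same inequality to both factors of
$$M=2b\cosh\tfrac{Ay+s_0}{2}\cosh\tfrac{Ay-s_0}{2},\qquad\cosh s_0=1/b,$$
and note that $\cos^2(3/2)>1/200$.

- **Rows 5–7:** take $a=3/4$ and $h=1/4$. By evenness assume $\xi\ge0$. Expanding $M$ into four exponentials gives
$$2\operatorname{Re}\big(e^{-2it}M(y)\big)\ge0.07\,be^{4\xi}+0.83\,e^{r\xi}-0.75-b\ge0.07\,M(\xi).$$

From (10) we get $|\ln M(y)|\le4|\xi|+7$, and in row 4 we get $|1/M|,|S|\le200$. Also $|\varphi(y-x)|\le1.71\,\varphi(\xi-x)$ in all three strips. So we may take $W=10^4$ in row 4 and $W=100$ elsewhere.

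The quadrature error is therefore below $10^{-14}$ in rows 1–3, below $10^{-12}$ in row 4, and below $1.4\cdot10^{-6}$ in rows 5–7. The nodes with $|y|>14$ contribute less than $10^{-18}$. Since $M$ is even, each entry requires its values at fewer than 100 nodes.

The entries were computed from trapezoidal sums on these grids, in decimal arithmetic with guard digits and without interval software. As a check, which the proof does not use, rows 3 and 4 give $\lambda^*(A_2)\approx0.276500986$ and $g'(A_2)\approx0.1689$. Both agree with the values certified in [1].
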